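# Universal entanglement distillation at finite blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distillable entanglement of an unknown bipartite state can be attained by local operations and classical communication (LOCC) that do not depend on the state. This statement concerns only the linear term of the yield, and it leaves open how many copies are lost by not knowing the state. Here, we show that the loss is of order $\sqrt n$, up to logarithmic factors. We construct a state-agnostic LOCC protocol on $n+\lceil\sqrt n\log^9(n/\eta)\rceil$ copies whose fidelity is within $\eta$ of that of the best state-aware protocol on $n$ copies. This holds for every target size and every input state, once $n$ exceeds a state-dependent threshold. When the protocol must choose the output size itself, we prove that $\Omega(\sqrt{n\log(1/\eta)})$ extra copies are necessary. The construction converts copies of the unknown state into copies of a nearby known state. It rests on a nonreversible quantum Markov process that can be run with $\tilde O(\sqrt n)$ ebits.

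## I. Introduction

Entanglement distillation turns copies of a noisy bipartite state $\rho$ into maximally entangled states by LOCC [1]. Its optimal asymptotic rate is the distillable entanglement $E_d(\rho)$ [2], whose definition lets the protocol depend on $\rho$. Takagi, Watanabe, Matsuura, Arai, and Hayashi [3], and independently Tirone, Mele, Giovannetti, and Lami [4], showed that this dependence can be removed: one protocol attains $E_d(\rho)$ for all $\rho$.

However, equality of rates says little about a given number $n$ of copies. Both constructions select a routine that is robust on a neighborhood of the estimated state, and both lose an unquantified $o(n)$ ebits. Neither is compared with the best state-aware protocol for the same $n$ and the same error. Reference [3] asks what happens to such finer figures of merit. The difficulty is that almost nothing is known about optimal $n$-copy LOCC protocols, and they need not be robust at all.

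Finer results are available in restricted settings. Pure states were treated by Matsumoto and Hayashi [5]. The hashing rate can be attained for compound sources with exponentially small error [6], and Rizzo et al. [7] attain it universally together with its second-order term. That benchmark is optimal for maximally correlated states but not in general. Other work concerns rates for almost i.i.d. sources [8] or operations larger than LOCC [9]. Closest to our method is the proof by Schmitt and Sutter that $E_d$ is continuous [10]. They convert between two *known* nearby states, spending ebits at a small rate and losing $O(n^{2/3})$ copies.

Here, we compare universal and state-aware distillation at finite blocklength for arbitrary states. We show that $\tilde O(\sqrt n)$ extra copies suffice to match the optimal state-aware performance, whatever that performance is. We also show that the square root cannot be improved in the variable-length setting of Refs. [3,4]. Instead of making a protocol robust, we change its input. Alice and Bob turn their unknown copies into a state that they know and that is at least as useful as $\rho^{\otimes n}$.

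Our construction borrows ideas from several areas. Local asymptotic normality [11] suggests that nearby i.i.d. states differ only in a few collective variables. To steer these variables we use a quantum analogue of lifted Markov chains and the zig-zag process [12]; see Ref. [13] for lifting of quantum semigroups. We analyze it through the singular value gap [14], with a test vector of the kind used in hypocoercivity [15]. Queries are converted into communication as in Ref. [16]. Distributed Grover search for copies outside a subspace was used in Ref. [10].

## II. Preliminaries

### A. Distillation at finite blocklength

The local dimensions $d_A,d_B$ are fixed, $d=d_Ad_B$, and $\log$ has base two. Let $\Phi_M$ be the maximally entangled state of Schmidt rank $M$. For a bipartite state $\omega$, define

$$F(\omega;M)=\sup_{\Lambda\in\mathrm{LOCC}}\mathrm{Tr}[\Phi_M\Lambda(\omega)],\qquad D_\varepsilon(\omega)=\max\{\log M: F(\omega;M)\ge1-\varepsilon\}. \tag{1}$$

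Thus $F(\rho^{\otimes n};M)$ and $D_\varepsilon(\rho^{\otimes n})$ are the exact state-aware optima for $n$ copies. We call $\rho$ distillable if $E_d(\rho)>0$. If $\rho$ is not distillable, then $F(\rho^{\otimes n};M)=1/M$ for all $n$ and $M$ [17].

### B. Remote access to the copies

A *query* swaps the $i$th copy of $AB$ with a work register of Alice, controlled on an address $i\in\{0,\dots,n\}$ that she holds. Address $0$ does nothing. She can implement a query by teleporting the address and the $B$ part of the work register to Bob and back. Hence a circuit made of $q$ queries and arbitrary operations on her workspace is an LOCC protocol consuming $O(q\log n)$ ebits. Inverses and controlled versions of unitary circuits have the same cost.

## III. Universal distillation at finite blocklength

### A. Setting

We consider two tasks. In the first, the target rank $M$ is prescribed. In the second, only the error is prescribed, and the protocol announces a rank $M_x$ together with its outcome $x$. The following is a finite-blocklength version of the two conditions in Ref. [3].

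**Definition 1.** An LOCC instrument $\{\Lambda^x\}$ on $N$ copies *matches $D_\varepsilon(\rho^{\otimes n})$ with tolerance $\eta$* if

$$\sum_x\mathrm{Tr}[\Phi_{M_x}\Lambda^x(\rho^{\otimes N})]\ge1-\varepsilon-\eta, \tag{2}$$

$$\Pr_x[\log M_x<D_\varepsilon(\rho^{\otimes n})]\le\eta. \tag{3}$$

A state-aware protocol achieves this with $N=n$ for every $\eta>0$. The question is how large $N-n$ must be when the instrument cannot depend on $\rho$.

### B. Resetting nearby states

We begin with the main subroutine. Let $\mathbb D_\lambda$ be the compact set of states on $AB$ whose nonzero eigenvalues are all at least $\lambda$.

**Proposition 2.** *Let $\sigma\in\mathbb D_\lambda$, $n\ge2$, and $s\ge\log n$. There is a channel $\mathcal R_\sigma$ on $n$ copies, using at most $C(d,\lambda)\sqrt n\,s^{7/2}$ queries, such that*

$$\big\|\mathcal R_\sigma\big((\alpha\beta^\dagger)^{\otimes n}\big)-(\mathrm{Tr}\,\alpha\beta^\dagger)^n\,\sigma^{\otimes n}\big\|_1\le e^{-s} \tag{4}$$

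*for all operators $\alpha,\beta$ of unit Hilbert–Schmidt norm with $\|\alpha-\sqrt\sigma\|_2,\|\beta-\sqrt\sigma\|_2\le\sqrt{s/n}$.*

Taking $\alpha=\beta=\sqrt\rho$, one channel maps $\rho^{\otimes n}$ close to $\sigma^{\otimes n}$ for every $\rho$ near $\sigma$, even when these two tensor powers are almost orthogonal. The case $\alpha\ne\beta$ will let us repair the disturbance caused by tomography. The proof is in Appendix B.

### C. Matching the state-aware protocol

We now state our main result. For $\eta\in(0,1/2]$, put

$$k=\big\lceil\sqrt n\,\log^9(n/\eta)\big\rceil. \tag{5}$$

**Theorem 3.** *There are LOCC protocols on $n+k$ copies, depending only on $d_A,d_B,n,\eta$ and on $M$ or $\varepsilon$, with the following property. Every state $\rho$ has a threshold $n_0(\rho)$ such that, for all $n\ge n_0(\rho)$ and all $\eta\in(0,1/2]$:*

*(a) for every $M$, the protocol for rank $M$ has fidelity at least $F(\rho^{\otimes n};M)-\eta$;*

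*(b) for every $\varepsilon\in[0,1-\eta)$, the protocol for error $\varepsilon$ matches $D_\varepsilon(\rho^{\otimes n})$ with tolerance $\eta$.*

The choice $\varepsilon=\eta=1/n$ recovers the theorem of Refs. [3,4]. Indeed, every rate below $E_d(\rho)$ is attained by a fixed block map followed by hashing [2], whose error is exponentially small [6]. Theorem 3 also transfers convergence speeds. If $D_\varepsilon(\rho^{\otimes n})\ge nE_d(\rho)-O(n^\gamma)$ for some $\gamma<1$, the universal yield from $N$ copies is at least $NE_d(\rho)-O(N^\gamma+\sqrt N\log^9N)$, with tolerance $O(1/N)$.

Theorem 3 follows from a statement that does not refer to any particular task.

**Theorem 4.** *There is a state-independent LOCC instrument $\{\Lambda^x\}$ on $n+k$ copies, each of whose outcomes $x$ names a bipartite state $\omega_x$, with the following property. For every distillable $\rho$ and $n\ge n_0(\rho)$, writing $p_x$ for the outcome probabilities:*

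*(i) $\sum_x\|\Lambda^x(\rho^{\otimes(n+k)})-p_x\omega_x\|_1\le\eta/4$;*

*(ii) with probability at least $1-\eta/4$, the outcome is such that some LOCC map takes $\omega_x$ to within $\eta/4$ of $\rho^{\otimes n}$ in trace norm.*

The map in (ii) depends on $\rho$, but it is never performed. Its existence shows that the best protocol for the known state $\omega_x$ is essentially as good as the best protocol for $\rho^{\otimes n}$. The same argument applies to any fixed target state.

The full proofs are in Appendix C. The procedure is as follows.

1. Distill a stock of $\tilde O(\sqrt n)$ ebits from the $k$ extra copies, at a suboptimal rate.
2. Spend a few ebits on a gentle collective measurement of the other $n$ copies, obtaining an estimate $\sigma$ of precision $\tilde O(n^{-1/2})$.
3. Apply $\mathcal R_\sigma$. The parties now hold $\sigma^{\otimes n}$ and the unspent ebits, which together form $\omega_x$.
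4. Run a nearly optimal protocol for $\omega_x$.

## IV. The price of universality

The overhead in Theorem 3(b) is optimal up to logarithmic factors when $\eta$ is inverse polynomial in $n$.

**Theorem 5.** *Fix $\varepsilon\in(0,1)$ and let $\eta_n\to0$ with $\ln(1/\eta_n)\le n/20$. Suppose that state-independent LOCC instruments on $n+k_n$ copies satisfy (2) and (3) with $\eta=\eta_n$, for every two-qubit $\rho$ and all $n\ge n_0(\rho)$. The threshold in (3) may be lowered by $a_n\ge0$ ebits. Then, for all large $n$,*

$$k_n+a_n\ge\tfrac17\sqrt{n\ln(1/\eta_n)}. \tag{6}$$

The proof is in Appendix D. In particular, no universal protocol on $n$ copies comes within $O(\sqrt n)$ ebits of $D_\varepsilon(\rho^{\otimes n})$ with vanishing tolerance. In this sense the state-aware second-order term is not universally attainable.

Theorem 5 uses the fact that the protocol must select its output size and may rarely fall short. It does not apply to a prescribed rank, for which maximally correlated states incur no second-order loss [7].

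## V. Conclusions

We showed that a description of the input is worth at most $\tilde O(\sqrt n)$ copies in LOCC entanglement distillation. For variable-length distillation, this order is also necessary.

Several questions remain open. We did not optimize the exponent $9$, and we do not know whether the dependence $\sqrt{\log(1/\eta)}$ in (6) is attainable. That would extend the comparison to exponentially small errors. For a prescribed rank we have no matching lower bound. Finally, the threshold $n_0$ depends on the state, and the last step of the protocol is as nonconstructive as the optimum in (1).

## Appendix A: Preliminaries

A unitary circuit *block-encodes* $X$ if $X$ is the operator obtained by preparing and postselecting some of Alice's ancillas in $|0\rangle$. If $\|\ell\|_\infty\le1$, then $n^{-1}\sum_i\ell_i$ has a block-encoding with two queries: prepare a uniform address, fetch the copy, apply a unitary dilation of $\ell$, return the copy, and unprepare the address. We use the following known results.

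**(T1) Hamiltonian simulation [18,19].** From a block-encoding of a Hermitian $H$, one implements $e^{i\tau H}$ with error $\xi$ using $O(|\tau|+\log(1/\xi))$ calls.

**(T2) Singular value amplification [19].** Let $X$ be block-encoded and $0<a,\xi<1/2$. With $O(a^{-1}\log(1/a\xi))$ calls one block-encodes $\tilde X/(2a)$. Here $\tilde X$ has the same singular vectors as $X$, and it reproduces each singular value in $[0,a]$ with relative error $\xi$. For $a\ge1/2$ one can take $\tilde X=X$.

**(T3) Oblivious amplitude amplification [19,20].** If a circuit block-encodes an operator within $\xi$ of $W/2$, where $W$ is an isometry, three calls to the circuit or its inverse implement $W$ with error $O(\sqrt\xi)$.

**(T4) Exact search [21].** An algorithm with $O(\sqrt{nw})$ oracle calls outputs with certainty any $z\in\{0,1\}^n$ of weight at most $w\ge1$.

**(T5) Phase estimation [22].** With a register of size $Q$, the estimate is within $2\pi/Q$ of the eigenphase with probability at least $8/\pi^2$.

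**(T6) Monotonicity [23].** A channel fixing a state $\Omega>0$ does not increase $\|\Omega^{-1/4}X\Omega^{-1/4}\|_2$.

## Appendix B: Resetting nearby states (Proof of Proposition 2)

### 1. Overall idea

Replacing randomly chosen copies by $\sigma$ erases the input only after order $n$ replacements. Yet the frequency of an observable needs to move by only about $\sqrt n$. We therefore insert copies biased in a direction $v$, so that the frequency moves ballistically. A weak collective measurement reverses $v$ when the frequency overshoots. The two effects are tuned to cancel exactly on $\sigma^{\otimes n}$.

In this appendix, $C$, $g$, and the constants in $O(\cdot)$ are positive and depend only on $d$ and $\lambda$. Write $\sigma=\sum_{j=1}^Dp_j|j\rangle\langle j|$ with $p_j\ge\lambda$, and put $\Omega=\sigma^{\otimes n}$. Until Sec. B5, all copies lie in the support of $\sigma$, and single-copy operators are extended by zero outside it.

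### 2. Collective maps

Give single-copy operators the inner product

$$\langle x,y\rangle=\mathrm{Tr}[x^\dagger\sigma^{-1/2}y\,\sigma^{-1/2}],$$

and use its tensor power on $n$ copies. The norm $\|\cdot\|$ and the adjoint $*$ refer to this inner product. Since $\langle\sigma,x\rangle=\mathrm{Tr}\,x$, the state $\sigma$ is a unit vector orthogonal to the traceless operators. For a projector $Q$ commuting with $\Omega$, Hölder's inequality gives

$$\|QX\|_1,\ \|XQ\|_1\le(\mathrm{Tr}\,Q\Omega)^{1/4}\|X\|. \tag{B1}$$

In particular, $\|X\|_1\le\|X\|$.

Let $\mathcal N=\sum_i(1-|\sigma\rangle\langle\sigma|)_i$ count the traceless tensor factors. For a linear map $m$ on single-copy operators, put $m^{(n)}=n^{-1/2}\sum_im_i$. Call $m$ *centered* if $\mathrm{Tr}\,m(\sigma)=0$. For traceless $\theta$, define $c(\theta)=(|\theta\rangle\langle\sigma|)^{(n)}$. A centered map decomposes as

$$m^{(n)}=c(\theta)+c(\varphi)^*+r^{(n)},\qquad\theta=m(\sigma),\quad\varphi=m^*(\sigma), \tag{B2}$$

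where $r$ is the compression of $m$ to the traceless operators.

Permutation-invariant operators form the symmetric tensor power, which is a space of $n$ bosons. There, $c(\theta)=n^{-1/2}a^*(\theta)a(\sigma)$ in terms of creation and annihilation operators. The canonical commutation relations give

$$c(\theta)c(\theta)^*=a^*(\theta)a(\theta)\,\frac{n-\mathcal N+1}{n}\le\|\theta\|^2\mathcal N,\qquad c(\theta)^*c(\theta)\le\|\theta\|^2(\mathcal N+1). \tag{B3}$$

The map $r^{(n)}$ commutes with $\mathcal N$ and has norm at most $\|r\|j/\sqrt n\le\|r\|\sqrt j$ on the eigenspace $\mathcal N=j$. Therefore, if $m$ is centered, $m^{(n)}$ changes $\mathcal N$ by at most one, and for permutation-invariant $X$,

$$\|m^{(n)}X\|,\ \|m^{(n)*}X\|\le3\|m\|\,\|(\mathcal N+1)^{1/2}X\|. \tag{B4}$$

### 3. The process and its gap

Let $V$ be the set of triples $v=(j,l,\zeta)$ with $j,l\in\{1,\dots,D\}$ and $\zeta\in\{\pm1,\pm i\}$. Put $-v=(j,l,-\zeta)$ and $\bar v=(l,j,\bar\zeta)$. Define

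$$\ell_v=\tfrac\lambda4\,\zeta\sqrt{p_j}\,\big(|j\rangle\langle l|-\delta_{jl}p_jI\big),\qquad L_v=n^{-1/2}\sum_i(\ell_v)_i,\qquad\Gamma=\sum_{u\in V}L_u^\dagger L_u.$$

Then $\mathrm{Tr}\,\ell_v\sigma=0$ and $L_{-v}=-L_v$. Moreover,

$$\Omega^{1/2}L_v^\dagger=L_{\bar v}\Omega^{1/2}, \tag{B5}$$

and $L_v^\dagger L_v$ commutes with $\Omega$. The map $m_v(x)=\ell_vx+x\ell_v^\dagger$ is centered, and its components in (B2) are

$$\theta_v=\ell_v\sigma+\sigma\ell_v^\dagger,\qquad\varphi_v=\sigma^{1/2}(\ell_v+\ell_v^\dagger)\sigma^{1/2},$$

together with a compression $r_v$. Since $\|\theta_v\|_\infty\le\lambda/2$, the operator $\tau_v=\sigma+2\theta_v$ is a state.

Alice keeps a classical register $v$. We write joint operators as $|V|^{-1}\sum_v|v\rangle\langle v|\otimes Y_v$ and use the inner product $\mathbb E_v\langle Y_v,Y'_v\rangle$, with $v$ uniform. Let $\Pi$ replace each $Y_v$ by $\mathbb E_uY_u$. We identify an $n$-copy operator with the corresponding constant family.

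The process has four parts.

* **Reversal.** The register jumps from $v$ to $-v$ with jump operators $\delta_{uv}I+L_u$, $u\in V$. Between jumps, $Y_v$ evolves by $G_vY_v+Y_vG_v^\dagger$, where $G_v=-(\frac12I+L_v+\frac12\Gamma)$.
* **Drift.** At rate $\sqrt n$, a uniformly random copy is replaced by $\tau_v$.
* **Damping.** At rate $\sqrt n$, a uniformly random copy is replaced by $\sigma$.
* **Refreshment.** At rate $1$, the register $v$ is resampled uniformly.

Reversal is of Lindblad form, because $G_v+G_v^\dagger=-\sum_u(\delta_{uv}I+L_u)^\dagger(\delta_{uv}I+L_u)$. Reversal and drift together have the generator

$$(\mathcal L_0Y)_v=Y_{-v}-Y_v+\sum_uL_uY_{-v}L_u^\dagger-\tfrac12\{\Gamma,Y_v\}-n^{-1/2}\mathcal NY_v+(\mathcal BY)_v, \tag{B6}$$

$$(\mathcal BY)_v=2c(\theta_v)Y_v-m_v^{(n)}(Y_v+Y_{-v}).$$

The full generator is $\mathcal L=\mathcal L_0-n^{-1/2}\mathcal N+\Pi-1$.

By (B5), $\sum_uL_u\Omega L_u^\dagger=\Gamma\Omega=\Omega\Gamma$. Also $m_v^{(n)}\Omega=c(\theta_v)\Omega$. Hence $\mathcal L_0\Omega=\mathcal L\Omega=0$. By (T6), $\mathrm{Re}\langle Y,\mathcal L_0Y\rangle\le0$, and so

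$$\mathcal E(Y):=-\mathrm{Re}\langle Y,\mathcal LY\rangle\ge\|(1-\Pi)Y\|^2+n^{-1/2}\langle Y,\mathcal NY\rangle. \tag{B7}$$

**Lemma 6.** *If every $Y_v$ is permutation invariant and $\mathbb E_v\mathrm{Tr}\,Y_v=0$, then*

$$\|Y\|^2\le C\big(\|\mathcal LY\|^2+\mathcal E(Y)\big).$$

*Proof.* Let $\mathcal L_{\rm s}\le0$ and $\mathcal L_{\rm a}$ be the self-adjoint and anti-self-adjoint parts of $\mathcal L$. By (B5), the adjoint of $X\mapsto L_uXL_u^\dagger$ is $X\mapsto L_{\bar u}XL_{\bar u}^\dagger$. Left and right multiplication by $\Gamma$ are self-adjoint, since $\Gamma$ commutes with $\Omega$. Thus $\mathcal L-\mathcal B$ is self-adjoint, and $\mathcal L_{\rm a}=(\mathcal B-\mathcal B^*)/2$.

Left and right multiplication by $\ell_u$ or $\ell_u^\dagger$ are centered maps. Applying (B4) to each factor in (B6), we obtain, for permutation-invariant families $Z$,

$$\mathcal E(Z)^{1/2},\ \|\mathcal L_{\rm a}Z\|\le C\|(\mathcal N+1)^{1/2}Z\|. \tag{B8}$$

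Put $S=\Pi Y$. Equation (B2) gives $(\mathcal BS)_v=-2(c(\varphi_v)^*+r_v^{(n)})S$. Because $m_v$ is odd in $v$, we also have $(\mathcal B^*S)_v=2c(\theta_v)^*S$. Therefore

$$(\mathcal L_{\rm a}S)_v=-\big(c(\psi_v)^*+r_v^{(n)}\big)S,\qquad\psi_v=\theta_v+\varphi_v.$$

For $j\ne l$, $\psi_v$ is a positive multiple of $\zeta|j\rangle\langle l|+\bar\zeta|l\rangle\langle j|$. For $v=(j,j,1)$, it is a positive multiple of $|j\rangle\langle j|-\sigma$. These operators span the traceless space. By compactness of the set of allowed spectra, $\mathbb E_v|\psi_v\rangle\langle\psi_v|\ge g$ on that space. Equation (B3) then yields

$$\mathbb E_v\,c(\psi_v)c(\psi_v)^*\ge g\,\mathcal N(1-\mathcal N/n), \tag{B9}$$

and the left side commutes with $\mathcal N$.

Since $\mathrm{Tr}\,S=0$, the vector $S$ is orthogonal to $\ker\mathcal N=\mathbb C\Omega$. We may thus define the test family

$$Z_v=-c(\psi_v)^*\mathcal N^{-1}S.$$

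As $c(\psi_v)^*$ lowers $\mathcal N$ by one, (B3) gives $\|(\mathcal N+1)^{1/2}Z\|\le C\|S\|$. We also have

$$\|(\mathcal N+1)^{-1/2}r_v^{(n)}S\|\le Cn^{-1/2}\|\mathcal N^{1/2}S\|,$$

and $\langle S,\mathcal NS\rangle/n\le\mathcal E(Y)$ by (B7). Combining these bounds with (B9),

$$\mathrm{Re}\langle Z,\mathcal L_{\rm a}S\rangle\ge g\|S\|^2-g\,\mathcal E(Y)-C\|S\|\,\mathcal E(Y)^{1/2}.$$

On the other hand, $\mathcal L_{\rm a}S=\mathcal LY-\mathcal L_{\rm s}Y-\mathcal L_{\rm a}(1-\Pi)Y$. The Cauchy–Schwarz inequality for $-\mathcal L_{\rm s}\ge0$, with (B7) and (B8), gives

$$\begin{aligned}|\langle Z,\mathcal L_{\rm a}S\rangle|&\le\|Z\|\|\mathcal LY\|+\mathcal E(Z)^{1/2}\mathcal E(Y)^{1/2}+\|\mathcal L_{\rm a}Z\|\|(1-\Pi)Y\|\\&\le C\|S\|\big(\|\mathcal LY\|+\mathcal E(Y)^{1/2}\big).\end{aligned}$$

The last two inequalities imply $\|S\|^2\le C(\|\mathcal LY\|^2+\mathcal E(Y))$. Adding $\|(1-\Pi)Y\|^2\le\mathcal E(Y)$ proves the lemma. ∎

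Now $\|(1-\mathcal L)Y\|^2=\|Y\|^2+2\mathcal E(Y)+\|\mathcal LY\|^2$. Hence, on the invariant subspace in Lemma 6,

$$\|(1-\mathcal L)^{-q}\|\le e^{-q/C}\qquad(q=1,2,\dots). \tag{B10}$$

Moreover, $(1-\mathcal L)^{-q}=\mathbb E\,e^{T\mathcal L}$, where $T$ is a sum of $q$ independent exponential variables of mean one. It is therefore the channel obtained by running the process for a random time.

### 4. Implementation

**Lemma 7.** *Let $s\ge\log n$ and $T=O(s)$. There is a circuit with $O(\sqrt n\,s^{7/2})$ queries that reproduces $e^{T\mathcal L}Y$ to within $e^{-s}/4$ in trace norm, for every permutation-invariant family $Y$ with $\|Y\|\le e^{2s/\lambda}$.*

*Proof.* The operators $L_u$ can have norm of order $\sqrt n$, so we first truncate them. We then simulate the truncated process.

*Truncation.* Apply (B4) $2j$ times to the vector $\Omega$. This gives

$$\mathrm{Tr}[\Omega(L_u^\dagger L_u)^j]\le C^{2j}\sqrt{(2j)!}\le(2C^2j)^j.$$

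Let $Q_u$ project onto $L_u^\dagger L_u>R^2$. Markov's inequality, with $j$ proportional to $R^2$, gives $\mathrm{Tr}\,Q_u\Omega\le Ce^{-R^2/C}$.

Take $R^2$ to be a large constant multiple of $s$. Apply (T2) to $L_u/\sqrt n$ with $a=R/\sqrt n$ and $\xi=e^{-R^2}$. We obtain a block-encoding of $\tilde L_u/(2R)$ with $O(\sqrt{ns})$ queries. On the range of $I-Q_u$, the operators $\tilde L_u-L_u$ and $\tilde L_u^\dagger\tilde L_u-L_u^\dagger L_u$ have norm $O(R^2\xi)$.

Let $\tilde{\mathcal L}$ be the generator with $\tilde L_u$ in place of $L_u$ in the reversal part. Each term of $(\tilde{\mathcal L}-\mathcal L)Y$ contains one of these two differences immediately to the left of $Y_{\pm v}$, or its adjoint immediately to the right. Inserting $I=(I-Q_u)+Q_u$ and using (B1),

$$\|(\tilde{\mathcal L}-\mathcal L)Y\|_1\le C(n+R^2)e^{-R^2/C}\|Y\|.$$

By (B7), $e^{\tau\mathcal L}$ does not increase $\|Y\|$. Duhamel's formula therefore gives $\|e^{T\tilde{\mathcal L}}Y-e^{T\mathcal L}Y\|_1\le e^{-s}/8$ for a suitable $R^2=O(s)$.

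*Discretization.* We adapt the method of Cleve and Wang [20], so that the frequent replacements do not multiply the number of calls to $\tilde L_u$. Define

$$J_u=\sum_v|{-v}\rangle\langle v|\otimes(\delta_{uv}I+\tilde L_u),\qquad G=\sum_v|v\rangle\langle v|\otimes\tilde G_v,$$

where $\tilde G_v$ is $G_v$ with every $L_u$ replaced by $\tilde L_u$. For some $\gamma=O(R)$, sums and products give block-encodings of $J_u/\gamma$ and $G/\gamma^2$ with $O(\sqrt{ns})$ queries.

Divide the time into steps of length $\delta$. Each step applies

$$A=(I+\delta G)\otimes|0\rangle_E+\sqrt\delta\sum_uJ_u\otimes|u\rangle_E$$

with a fresh register $E$. Then, with probability $(2\sqrt n+1)\delta$, it performs a drift, damping, or refreshment *event*, chosen in proportion to the rates. This converges to $e^{T\tilde{\mathcal L}}$ as $\delta\to0$. The query count below does not depend on $\delta$, so we take $\delta$ as small as needed.

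Alice samples the events in advance. She aborts if there are more than $C\sqrt n\,s$ of them, which has probability at most $e^{-C's}$ for any prescribed constant $C'$ when $C$ is large enough. Each event is a unitary on the system and fresh ancillas that uses at most one query.

Group the steps into $O(\gamma^2T+1)=O(s^2)$ segments, each with $\nu\le1/[(2+|V|)\gamma^2\delta]$ steps. Since $A^\dagger A=I+\delta^2G^\dagger G$, the operator $W$ of a segment tends to an isometry as $\delta\to0$.

*Simulation of a segment.* For each step, prepare a control qubit and $E$ in the state

$$\kappa^{-1/2}\Big[\sqrt{1+\delta\gamma^2}\,\big(|0\rangle+\sqrt\delta\gamma|1\rangle\big)|0\rangle_E+\sqrt\delta\gamma\sum_u|0\rangle|u\rangle_E\Big],$$

where $\kappa=(1+\delta\gamma^2)^2+|V|\delta\gamma^2$. Apply the block-encoding of $G/\gamma^2$ if the control is $1$, and that of $J_u/\gamma$ if $E=u$. Call the step *active* in these cases. Finally, when $E=0$, rotate the normalized vector proportional to $|0\rangle+\sqrt\delta\gamma|1\rangle$ back to $|0\rangle$. This block-encodes $A/\sqrt\kappa$.

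Since $\kappa^\nu\le e<4$, the whole segment, with one extra rotation, block-encodes $W/2$. In the prepared control state, the number of active steps is binomial with mean at most one. It exceeds $b$ with probability at most $1/(b+1)!$. Executing only the patterns with at most $b$ active steps thus changes the encoded operator by at most $2/\sqrt{(b+1)!}$.

The modified circuit calls the block-encodings $O(b)$ times. Before the first active step, and after each one, it runs through the events of the segment. Each event is controlled on whether it falls in the current interval between active steps. These controls are computed in Alice's workspace.

By (T3), three uses of this circuit implement $W$. Taking $b=O(s)$ makes the total diamond-norm error smaller than $e^{-s-2s/\lambda}/8$. The number of queries is

$$O(s^2\cdot b\cdot\sqrt{ns})+O(b\cdot\sqrt n\,s)=O(\sqrt n\,s^{7/2}).\qquad∎$$

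### 5. Proof of Proposition 2

Let $P$ project onto the support of $\sigma$, and define

$$\mathcal C(x)=PxP+\mathrm{Tr}[(I-P)x]\,\sigma.$$

We first implement $\mathcal C^{\otimes n}$. The projectors $(I-P)_i$ commute, so they define a bit string $z$, and two queries give one oracle call to $z$. Run (T4) with $w=\lceil8s\rceil$ and replace each copy found by $\sigma$. This uses $O(\sqrt{ns}+s)$ queries. It equals $\mathcal C^{\otimes n}$ on operators supported on the subspace $|z|\le w$.

Since $\|(I-P)\alpha\|_2^2\le s/n$, the squared Hilbert–Schmidt norm of $\alpha^{\otimes n}$ outside that subspace is at most $(es/w)^w\le e^{-8s}$. The same holds for $\beta$. The error on $(\alpha\beta^\dagger)^{\otimes n}$ is therefore at most $4e^{-4s}\le e^{-s}/4$.

Put $x=\mathcal C(\alpha\beta^\dagger)$. Then $|\mathrm{Tr}\,x|\le1$ and $\|x-\sigma\|_1\le2\sqrt{s/n}$. Consequently,

$$\|x\|^2\le1+\|x-\sigma\|^2\le1+\frac{4s}{\lambda n},\qquad\|x^{\otimes n}\|\le e^{2s/\lambda}.$$

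Alice now draws $v$ uniformly, draws $T$ as below (B10), runs the circuit of Lemma 7 if $T\le2q$, and discards $v$. The family $x^{\otimes n}-(\mathrm{Tr}\,x)^n\Omega$ is traceless and has norm at most $e^{2s/\lambda}$. For a suitable $q=O(s)$, (B10) reduces its norm below $e^{-s}/4$.

Chernoff's bound gives $\Pr[T>2q]\le(2/e)^q$, which contributes less than $e^{-s}/4$ for such a $q$. Lemma 7 contributes another $e^{-s}/4$. Rounding $T$ to a fine grid makes the protocol finite, and (4) follows. ∎

## Appendix C: Universal protocol (Proofs of Theorems 3 and 4)

### 1. Protocol

In this appendix, $c$ and the constants in $O(\cdot)$ depend only on $d$. Put

$$t=\log(n/\eta),\qquad K=\Big\lfloor\frac{k}{2\sqrt{\log n}}\Big\rfloor,\qquad\mu=\lfloor(\log n)^{1/4}\rfloor.$$

Then $t\ge\log n$ and $e^{-t}\le\eta/n$. We also use a sequence $\lambda_n\to0$, fixed in Sec. C2. For the finitely many $n$ at which the budgets below are exceeded, the protocol outputs a product state.

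**Step 1 of the protocol: Prepare a stock of ebits.**

For every distillable state, some LOCC map takes finitely many copies to a qubit pair with fidelity above $0.99$ to $\Phi_2$. This condition is open in the state. By second countability, one countable list of maps $\Gamma_1,\Gamma_2,\dots$ serves all distillable states. Let $\Gamma_j$ use $m_j$ copies and have fidelity $f_j$ on the actual input. We twirl its output to an isotropic state.

For each $j\le\mu$ with $m_j\le\mu$, Alice and Bob measure $O(t)$ outputs in the computational basis. Their bits disagree with probability $2(1-f_j)/3$. This estimates $f_j$ within $0.005$, except with probability $e^{-t}$. They select the first $j$ whose estimate is at least $0.985$. If there is none, they announce failure and output $\omega_{\rm fail}=|00\rangle\langle00|$.

Otherwise they produce $4K$ pairs with the selected map. If the estimates are accurate, each pair independently suffers a Pauli error with probability at most $0.02$. Let $h_2$ be the binary entropy. Since $1-h_2(0.06)-0.06\log3>1/2$, the quantum Gilbert–Varshamov bound [24] gives, for large $K$, a code of rate $1/2$ correcting errors on $3\%$ of the pairs. It yields $2K$ ebits [1], except with probability $e^{-\Omega(K)}\le e^{-t}$.

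This step uses at most $4K\mu+O(\mu^2t)\le k$ copies for large $n$.

**Step 2 of the protocol: Gentle tomography.**

Let $o_1,\dots,o_{d^2}$ be a Hilbert–Schmidt orthonormal basis of Hermitian operators on $AB$. Put $H_a=n^{-1}\sum_i(o_a)_i$ on the remaining $n$ copies.

For each $a$ in turn, perform phase estimation of $e^{iH_a}$ with $Q=\lceil\sqrt n\rceil$. Repeat it $m=\lceil6t\rceil$ times, and let $\hat o_a$ be the median of the estimates, taken in $(-\pi,\pi]$. By (T1), the whole step can be implemented with error $e^{-t}$ using $O(t(\sqrt n+t))$ queries.

Let $y$ be the full record. Alice announces $y$, and both parties select a state $\sigma_y\in\mathbb D_{\lambda_n}$ closest to $\sum_a\hat o_ao_a$ in Hilbert–Schmidt norm.

**Step 3 of the protocol: Reset.**

Apply $\mathcal R_{\sigma_y}$ with $\lambda=\lambda_n$ and $s=c_0t^2/\lambda_n$, where $c_0$ is a large constant depending on $d$. Keep $K$ unused ebits, and name the output

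$$\omega_y=\sigma_y^{\otimes n}\otimes\Phi_2^{\otimes K}.$$

### 2. Analysis

*Entanglement budget.* Steps 2 and 3 together consume at most $C_*(d,\lambda_n)\sqrt n\,t^8$ ebits, for a finite function $C_*$. Choose $\lambda_n\to0$ so slowly that $C_*(d,\lambda_n)\le\sqrt{\log n}/3$ for large $n$. By (5), the consumption is then at most $K$.

Fix a distillable $\rho$. Choose $n_0(\rho)$ so that, for $n\ge n_0(\rho)$, we have $\rho\in\mathbb D_{\lambda_n}$ and some tested map has $f_j>0.99$. Neither condition involves $\eta$, $M$, or $\varepsilon$. Step 1 then supplies its ebits with error $O(\mu e^{-t})$. We analyze Step 2 with exact phase estimation, which adds an error $O(e^{-t})$.

*Accuracy of the estimate.* One round of phase estimation has Kraus operators

$$\frac1Q\sum_{j=0}^{Q-1}e^{-2\pi ijl/Q}\,\big(e^{ijo_a/n}\big)^{\otimes n},\qquad l=0,\dots,Q-1,$$

and $\|e^{ijo_a/n}-I\|_\infty\le n^{-1/2}$. Thus the Kraus operator for the whole record is

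$$B_y=\sum_Ub_{y,U}U^{\otimes n},\qquad\sum_U|b_{y,U}|\le1,\qquad\|U-I\|_\infty\le\frac{md^2}{\sqrt n}, \tag{C1}$$

with each $U$ unitary.

Averaged over its outcome, a round applies $(e^{ijo_a/n})^{\otimes n}$ for a uniformly random $j$. Before $H_a$ is estimated, the average state is therefore a mixture of states $(U\rho U^\dagger)^{\otimes n}$ with $U$ as in (C1).

On each such state, Hoeffding's inequality places the eigenvalue of $H_a$ within $\sqrt{2t/n}$ of $\mathrm{Tr}[U\rho U^\dagger o_a]$, except with probability $2e^{-t}$. All $m$ rounds commute with $H_a$. By (T5), their median is within $2\pi/Q$ of that eigenvalue, except with probability $e^{-t}$. Since $\rho\in\mathbb D_{\lambda_n}$, we conclude that

$$\|\sigma_y-\rho\|_2\le ct/\sqrt n \tag{C2}$$

with probability $1-O(e^{-t})$. Call $y$ *good* if (C2) holds.

For $p,q\in\{0\}\cup[\lambda,1]$, we have $|\sqrt p-\sqrt q|\le|p-q|/\sqrt\lambda$. Expanding in the eigenbases of the two states gives

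$$\|\sqrt{\sigma_y}-\sqrt\rho\|_2\le\|\sigma_y-\rho\|_2/\sqrt{\lambda_n}.$$

Hence, if $c_0$ is large enough, every good $y$ satisfies

$$\|U\sqrt\rho-\sqrt{\sigma_y}\|_2\le\sqrt{s/n} \tag{C3}$$

for all $U$ in (C1), and also for $U=I$.

*Proof of Theorem 4.* By (C1), $B_y\rho^{\otimes n}B_y^\dagger$ is a linear combination of operators $(U\rho U'^\dagger)^{\otimes n}$, with coefficients of total modulus at most one. For good $y$, apply Proposition 2 with $\alpha=U\sqrt\rho$ and $\beta=U'\sqrt\rho$. By linearity,

$$\big\|\mathcal R_{\sigma_y}(B_y\rho^{\otimes n}B_y^\dagger)-\mathrm{Tr}[B_y\rho^{\otimes n}B_y^\dagger]\,\sigma_y^{\otimes n}\big\|_1\le e^{-s}.$$

There are $Q^{md^2}\le e^{ct^2}$ records. For large $c_0$, these errors sum to at most $e^{-t}$. Including bad records and implementation errors, the sum in (i) is $O(\mu e^{-t})=O(\mu\eta/n)$. This is at most $\eta/4$ for large $n$.

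For (ii), exchange the roles of the two states. By (C3) with $U=I$, the channel $\mathcal R_\rho$ maps $\sigma_y^{\otimes n}$ to within $e^{-s}$ of $\rho^{\otimes n}$ whenever $y$ is good. The $K$ ebits in $\omega_y$ pay for this channel. ∎

*Proof of Theorem 3.* For distillable $\rho$, Theorem 4(ii) shows that, with probability at least $1-\eta/4$,

$$F(\omega_x;M)\ge F(\rho^{\otimes n};M)-\eta/4\quad\text{for all }M. \tag{C4}$$

If $\rho$ is not distillable, every $f_j\le1/2$. Step 1 then announces failure with probability at least $1-\mu e^{-t}$. Since $F(\omega_{\rm fail};M)=1/M=F(\rho^{\otimes n};M)$, both Theorem 4(i) and (C4) hold in this case too.

For (a), follow the instrument by a protocol within $\eta/4$ of optimal for $\omega_x$ and $M$. Four losses arise, each at most $\eta/4$: the suboptimality, the error in Theorem 4(i), the slack in (C4), and the probability that (C4) fails.

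For (b), let $M_x$ be the largest $M$ with $F(\omega_x;M)\ge1-\varepsilon-\eta/4$, and again use a protocol within $\eta/4$ of optimal. Theorem 4(i) gives (2). Whenever (C4) holds, $\log M_x\ge D_\varepsilon(\rho^{\otimes n})$, which gives (3). ∎

## Appendix D: Lower bound (Proof of Theorem 5)

Consider $\rho_p=(1-p)\Phi^++p\Phi^-$ for $p\in[1/8,1/4]$, where $\Phi^\pm$ are Bell states differing by a phase flip. Constants $C$ now depend only on $\varepsilon$. Write $N=n+k_n$ and $\eta=\eta_n$. We may assume $k_n\le n$, since otherwise (6) is immediate.

By Chebyshev's inequality, the phase-error pattern of $n$ copies lies, with probability at least $1-\varepsilon/2$, in a set of size $2^{nh_2(p)+C\sqrt n}$. Hashing with random parity checks [1] therefore gives

$$D_\varepsilon(\rho_p^{\otimes n})\ge n(1-h_2(p))-C\sqrt n. \tag{D1}$$

Similarly, outside a set of total probability $(1-\varepsilon)/4$, each pattern on $N$ copies has probability at most $2^{-Nh_2(p)+C\sqrt N}$. The separable state $\rho_{1/2}^{\otimes N}$ gives each pattern probability $2^{-N}$. Under any branch of an LOCC instrument, it has conditional fidelity at most $1/M$ with $\Phi_M$. Hence, for every $M_*>0$,

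$$\sum_{x:\,M_x\ge M_*}\mathrm{Tr}[\Phi_{M_x}\Lambda^x(\rho_p^{\otimes N})]\le\frac{2^{N(1-h_2(p))+C\sqrt N}}{M_*}+\frac{1-\varepsilon}4. \tag{D2}$$

Let $I_n$ be the Borel set of $p\in[1/8,1/4]$ at which the hypotheses hold for blocklength $n$. Each $p$ eventually belongs to $I_n$, so the measure of $I_n$ tends to $1/8$. Put

$$\delta=\sqrt{\frac{\ln(1/\eta)}{20N}}\le\frac1{20}.$$

For large $n$, the sets $I_n$ and $I_n+\delta$ must intersect. Choose $p$ and $p'=p-\delta$, both in $I_n$.

Let $\log M_*=D_\varepsilon(\rho_{p'}^{\otimes n})-a_n$. Under $p'$, the event $M_x<M_*$ has probability at most $\eta$. The outcome $x$ is a random function of the error pattern $z$, and the pattern distributions satisfy

$$\sum_z\frac{P_p(z)^2}{P_{p'}(z)}=\Big(1+\frac{\delta^2}{p'(1-p')}\Big)^N\le e^{10N\delta^2}=\eta^{-1/2}.$$

By Cauchy–Schwarz, the same event has probability at most $\eta^{1/4}$ under $p$. Condition (2) at $p$ then bounds the left side of (D2) below by $1-\varepsilon-\eta-\eta^{1/4}$, which is at least $(1-\varepsilon)/2$ for large $n$. It follows that

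$$\log M_*\le N(1-h_2(p))+C\sqrt N.$$

Combine this with (D1) at $p'$, and use $h_2(p)-h_2(p')\ge\delta$ and $N\le2n$. We obtain

$$k_n+a_n\ge n\delta-C\sqrt n\ge\sqrt{\frac{n\ln(1/\eta)}{40}}-C\sqrt n.$$

Since $\eta\to0$ and $40<49$, this proves (6). ∎
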